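\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corA}{Corollary A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\M}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
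\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title[Products of conjugacy classes in unit groups]{Products of conjugacy classes in unit groups of von Neumann's continuous rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a non-discrete irreducible, continuous ring. We prove that a product of conjugacy classes of $\GL(R)$ is the whole group as soon as the rank distances of the classes from the center add up to more than $7/2$, or to more than $2$ if the center is algebraically closed. Both constants are optimal. Such a product was known to be dense when the sum exceeds $12$. We also determine the covering number of every non-central class up to an additive constant, and we show that every unit is a commutator, a product of four involutions, and a product of two values of any non-trivial word.
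\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Von Neumann's continuous rings~\cite{VN} include analogues of matrix algebras in which the normalized rank takes every value in $[0,1]$. Examples are the rank completion $\M_\infty(F)$ of $\varinjlim \M_{2^n}(F)$ for a field $F$, and the ring of operators affiliated with a $\mathrm{II}_1$ factor. Throughout the paper, $R$ is a non-discrete irreducible, continuous ring, the field $K$ is its center, $\rk$ is its rank function, and $d_R(a,b)=\rk(a-b)$. We ask when a product of conjugacy classes $\Cl(g)$ exhausts the unit group $\GL(R)$.

Carderi and Thom~\cite{CT} proved that $\PGL(R)=\GL(R)/K^\times$ is topologically simple when $R=\M_\infty(F)$ with $F$ finite. For arbitrary $R$, Schneider~\cite[Theorem~A]{Sch1} deduced from a theorem of Rodgers and Saxl~\cite{RS} that
\begin{equation}\label{eq:old}
\sum\nolimits_{i=1}^m d_R(g_i,K)>12 \quad\Longrightarrow\quad \GL(R)=\overline{\Cl(g_1)\cdots\Cl(g_m)} .
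\end{equation}
He later showed, by way of the Bergman property, that $\PGL(R)$ has bounded normal generation~\cite[Corollary~1.5]{Sch2}. That statement involves no closure, but it gives no bound in terms of the rank.

Our first result removes the closure from~\eqref{eq:old} and identifies the exact threshold. It is best expressed through the \emph{index}
\[
\ind(g):=1-\max\left\{\frac{1-\rk p(g)}{\deg p}\;\middle|\; p\in K[t]\text{ monic and irreducible}\right\},
\]
which extends the normalized index of a matrix used in~\cite{RS}. It agrees with $d_R(g,K)$ if $d_R(g,K)\le\frac12$ or $K$ is algebraically closed.

\begin{thmA}[Theorem~\ref{thm:main}, Proposition~\ref{prop:sharp}]
Let $g,g_1,\dots,g_m\in\GL(R)$. If $\ind(g)+\sum_{i=1}^m\ind(g_i)>2$, then $g\in\Cl(g_1)\cdots\Cl(g_m)$. In particular,
\[
\sum\nolimits_{i=1}^m\ind(g_i)>2\quad\Longrightarrow\quad\GL(R)=\Cl(g_1)\cdots\Cl(g_m).
\]
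For every $R$, this fails with any constant smaller than $2$, even if the product is replaced by its closure.
\end{thmA}

In the terms of~\eqref{eq:old}, the best constant turns out to be $7/2$.

\begin{corA}[Corollary~\ref{cor:seven}, Proposition~\ref{prop:sharp}]
If $g_1,\dots,g_m\in\GL(R)$ satisfy $\sum_{i=1}^m d_R(g_i,K)>\frac72$, then $\GL(R)=\Cl(g_1)\cdots\Cl(g_m)$. For $R=\M_\infty(\mathbb Q)$, no smaller constant guarantees even density. If $K$ is algebraically closed, then the optimal constant is $2$.
\end{corA}

For complex matrices, deciding whether a product of classes contains the identity is, apart from an irreducibility requirement, the Deligne--Simpson problem, which was solved in~\cite{CBS,CBH,Shu}. The threshold $2$ is familiar there from Scott's inequality~\cite{Scott}. We do not use these results. In our setting the field is arbitrary, a unit need not be algebraic, and the determinant obstruction has to disappear.

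The core of the proof is the case of three classes. We construct a sheaf on the projective plane, with coefficients in $R$ and without cohomology, whose restrictions to the three coordinate lines encode the three classes. Its sections then carry three operators with product $1$. The link between sheaves without cohomology and matrices of linear forms is classical~\cite{Beauville}, and sheaves with a prescribed restriction to an anticanonical curve are used by Rains~\cite{Rains} to study difference and differential equations. The vanishing theorems we need come from the Horace method~\cite{Hirschowitz}. The place of the determinant is taken by a monodromy around the coordinate triangle, which we cancel by writing it as a commutator.

Our second result shows that, for classes close to the center, the constant approaches the trivial lower bound $1$. Let $\cn(g)$ be the least $m$ with $\Cl(g)^m=\GL(R)$.

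\begin{thmB}[Theorem~\ref{thm:small}]
If $g_1,\dots,g_m\in\GL(R)$ satisfy
\[
\sum\nolimits_{i=1}^m d_R(g_i,K)>1+6\max\nolimits_i d_R(g_i,K),
\]
then $\GL(R)=\Cl(g_1)\cdots\Cl(g_m)$. Consequently, for every $g\in\GL(R)\setminus K$,
\[
\frac1{d_R(g,K)}\le\cn(g)\le\frac1{d_R(g,K)}+7 .
\]
\end{thmB}

We do not claim that the constants $6$ and $7$ are optimal, and we do not determine $\cn(g)$ exactly.

Thirdly, we obtain width bounds. Bernard and Schneider~\cite[Corollary~1.2]{BS} wrote every unit as a product of $7$ commutators, of $16$ involutions, and, for algebraically closed $K$, of $14$ values of a given non-trivial word. For general $K$, the last bound is $64$ by~\cite[Theorem~1.6]{Sch2}. Thom and Wang~\cite{TW} proved that every element of $R$ is an additive commutator.

\begin{thmC}[Theorem~\ref{thm:width}]
Every element of $\GL(R)$ is a commutator, a product of four involutions, and a product of two values of any given non-trivial word. Moreover, $\PGL(R)$ is the square of one of its conjugacy classes.
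\end{thmC}

As a by-product, the length space $(\GL(R),d_R)$ of~\cite[Corollary~B]{Sch1} is geodesic (Proposition~\ref{prop:geodesic}).

Section~\ref{sec:modules} develops linear algebra over $R$, and Section~\ref{sec:comm} shows that every unit is a commutator. The construction for three classes occupies Section~\ref{sec:three}. Theorem~A and Corollary~A are proved in Section~\ref{sec:optimal}, and Theorems~B and~C in Section~\ref{sec:cover}.

\section{Modules over continuous rings}\label{sec:modules}

This preliminary section leads up to a rational canonical form for units. By a \emph{module} we mean a finitely generated projective right $R$-module, so that submodules are understood to be finitely generated. We identify $R$ with $\End(R_R)$. Tensor products are taken over $K$.

\begin{remark}\label{rem:facts}
The following facts are standard; see~\cite{VN}, \cite{Goodearl} and \cite[Sections~2--5]{BS}.
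\begin{enumerate}
\item Kernels, images and cokernels of homomorphisms of modules are modules, and every submodule has a complement.
\item There is an additive dimension function on modules with $\dim aR=\rk(a)$ for $a\in R$. It takes every value in $[0,\infty)$, and modules of equal dimension are isomorphic. Two submodules of equal dimension have a common complement.
\item The submodules of a module form a continuous geometry, and $\dim$ preserves suprema and infima of chains.
\item For $V\ne0$, the ring $\End(V)$ is non-discrete, irreducible and continuous, with center $K$. It is complete with respect to $\rk(a):=\dim aV$.
\end{enumerate}
\end{remark}

For countably many independent submodules with $\sum_k\dim V_k=\dim V$ we write $V=\bigoplus_kV_k$. By completeness, homomorphisms defined on the $V_k$ extend uniquely to $V$. For endomorphisms, $a\cong b$ means that $a$ and $b$ are conjugate by an isomorphism of the underlying modules. If $f\in K[t]$ is monic, then $C(f)$ denotes its companion matrix and $C(f)\otimes E$ the induced operator on $E^{\deg f}$.

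The first lemma is a version of a lemma of Amitsur~\cite{Amitsur}. For powers of one operator, arguments of this kind go back to von Neumann and Halperin; see~\cite[Section~7]{BS}.

\begin{lem}\label{lem:indep}
If $f_1,\dots,f_k\in\Hom(V,W)$ are linearly independent over $K$, then there is a submodule $0\neq X\le V$ such that $X^k\to W$, $(v_j)\mapsto\sum_jf_jv_j$, is injective.
\end{lem}

\begin{proof}
The case $k=1$ is clear. Suppose that $X$ has the required property for $f_1,\dots,f_{k-1}$, and put $\Sigma Y:=\bigoplus_{j<k}f_jY$ for $Y\le X$. If $f_kY\not\subseteq\Sigma Y$ for some $Y\le X$, then a complement of $Y\cap f_k^{-1}(\Sigma Y)$ in $Y$ is as desired.

Otherwise $f_k|_X=\sum_{j<k}f_jc_j$, where each $c_j\in\End(X)$ preserves all submodules and hence commutes with all idempotents. The idempotents generate $\End(X)$, since it is a $2\times2$ matrix ring. Thus $c_j\in K$, and after replacing $f_k$ by $f_k-\sum_{j<k}c_jf_j$ we may assume that $f_kX=0$. Choose $0\ne Y\le V$ with $f_k|_Y$ injective and $\dim Y\le k^{-2}\dim X$. The preimage of $\sum_{j\le k}f_jY$ in $X^{k-1}$ lies in $X_0^{k-1}$ for some $X_0\le X$ with $\dim X_0\le k(k-1)\dim Y$. Let $\iota$ embed $Y$ into a complement of $X_0$ in $X$. If $\sum_{j\le k}f_j(y_j+\iota y_j)=0$ with $y_j\in Y$, then $\iota y_j\in X_0$ for $j<k$. So $y_j=0$ for $j<k$, and then $y_k=0$. Hence $(1+\iota)Y$ is as desired.
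\end{proof}

\begin{lem}\label{lem:chains}
Let $h\in\End(V)$ and $l\ge1$, and suppose that $f(h)$ is invertible for all non-zero $f\in K[t]$ of degree less than $l$. For every $W\le V$ there is $X\le V$ with
\[
V=W\oplus X\oplus hX\oplus\dots\oplus h^{l-1}X .
\]
In particular, if $K[h]$ is a finite field extension of $K$, then every submodule has an $h$-invariant complement, and $V\cong K[h]\otimes X$ for some $X$.
\end{lem}

\begin{proof}
By Zorn's lemma and Remark~\ref{rem:facts}(3), there is a maximal $X$ for which the sum is direct. Let $\pi$ be the projection of $V$ onto its quotient by this sum. If $\pi\neq0$, then $\pi,\pi h,\dots,\pi h^{l-1}$ are linearly independent, and Lemma~\ref{lem:indep} allows us to enlarge $X$.
\end{proof}

\begin{definition}
For $g\in\GL(V)$, let
\[
\nu(g):=\max_p\frac{\dim\ker p(g)}{\deg p},\qquad\ind(g):=\dim V-\nu(g),
\]
where $p$ ranges over the monic irreducible polynomials. The maximum exists because these kernels are independent. We call $g$ \emph{transcendental} if $\nu(g)=0$, that is, if $f(g)$ is invertible for all non-zero $f\in K[t]$.
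\end{definition}

\begin{remark}\label{rem:index}
\begin{enumerate}
\item The index is invariant under conjugation and inversion. Since $\rk(p(g)-p(h))\le\deg p\cdot\rk(g-h)$, we have $|\ind(g)-\ind(h)|\le\rk(g-h)$.
\item Let $d:=\min_{\lambda\in K}\rk(g-\lambda)$. Non-linear polynomials contribute at most $\frac12\dim V$ to $\nu(g)$, so $\min\{d,\frac12\dim V\}\le\ind(g)\le d$. If $K$ is algebraically closed, then $\ind(g)=d$.
\item If $a\in\GL_n(K)$ has $r$ non-constant invariant factors, then $n-r=\min_{\lambda\in\overline K}\rank(a-\lambda)$, and $\ind(a\otimes E)=(n-r)\dim E$.
\end{enumerate}
\end{remark}

\begin{lem}[Fitting decomposition]\label{lem:fitting}
If $a\in\End(V)$, then $V=\bigvee_k\ker a^k\oplus\bigcap_ka^kV$, and $a$ is invertible on the second summand.
\end{lem}

\begin{proof}
Let $I:=\bigcap_ka^kV$. Then $aI\subseteq I$ and $\dim aI\ge\dim a^{k+1}V-\dim a^kV+\dim I$ for all $k$, so $aI=I$. Hence $I\cap\ker a^k=0$ for all $k$, and the claim follows from Remark~\ref{rem:facts}(3).
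\end{proof}

\begin{prop}\label{prop:canonical}
For every $g\in\GL(V)$ there are a set $\cP$ of non-constant monic polynomials, linearly ordered by divisibility, non-zero modules $E_f$ $(f\in\cP)$, and a transcendental operator $g_\infty$ such that
\[
g\cong g_\infty\oplus\bigoplus\nolimits_{f\in\cP}C(f)\otimes E_f,\qquad\sum\nolimits_{f\in\cP}\dim E_f=\nu(g).
\]
\end{prop}

\begin{proof}
Only countably many $p(g)$ are non-invertible. Applying Lemma~\ref{lem:fitting} to their finite products and passing to the limit gives $V=V_\infty\oplus\bigoplus_pV_p$, where $V_p=\bigvee_k\ker p(g)^k$ and $g$ is transcendental on $V_\infty$.

Fix $p$, and put $a:=p(g)$, $N_k:=\ker a^k$ and $M_k:=N_k/(N_{k-1}+aN_{k+1})$. By Lemma~\ref{lem:chains}, $g$ acts on $M_k$ as $C(p)\otimes E_{p,k}$ for some $E_{p,k}\le M_k$. Lifting $E_{p,k}$ to $N_k$ gives $K[t]$-linear maps $K[t]/(p^k)\otimes E_{p,k}\to V_p$. Any finite sum of these maps is injective. Indeed, a non-zero element of the kernel that is killed by $p$ gives a relation $\sum_{j\ge k}a^{j-1}w_j=0$, with $w_j\in N_j$ and $w_k$ non-zero in $M_k$, whereas this relation forces $w_k\in N_{k-1}+aN_{k+1}$. With $\delta_k:=\dim N_k/N_{k-1}$ we have $\dim M_k=\delta_k-\delta_{k+1}$, so $\sum_kk\dim M_k=\sum_k\delta_k=\dim V_p$. Thus
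\[
g|_{V_p}\cong\bigoplus\nolimits_kC(p^k)\otimes E_{p,k},\qquad\sum\nolimits_k\dim E_{p,k}=\frac{\dim\ker p(g)}{\deg p}.
\]
For $0<s<\nu(g)$, let $k_p(s)$ be the number of $k\ge1$ with $\sum_{j\ge k}\dim E_{p,j}>s$, and let $f_s:=\prod_pp^{k_p(s)}$. This is a finite, non-empty product. Let $\dim E_f$ be the length of the interval $\{s\mid f_s=f\}$. The Chinese remainder theorem completes the proof.
\end{proof}

\section{Schur complements and commutators}\label{sec:comm}

In this section we write every unit as a commutator, with some control over one of the two entries. We adapt the method of Sourour~\cite{Sourour}. The two limit constructions have additive counterparts in~\cite{TW}.

Let $a\in\GL(V)$ and $V=X\oplus Y$, and let $\phi$ be the projection onto $X$ along $Y$. Suppose that the \emph{pivot} $\alpha:=\phi a|_X$ is invertible. The \emph{Schur complement} is then $a':=(a-a\alpha^{-1}\phi a)|_Y\in\GL(Y)$, and
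\begin{equation}\label{eq:LDU}
a=\begin{pmatrix}1&0\\ *&1\end{pmatrix}\begin{pmatrix}\alpha&0\\0&a'\end{pmatrix}\begin{pmatrix}1&*\\0&1\end{pmatrix}.
\end{equation}
We say that $a$ \emph{displaces} $\delta$ if $X\cap aX=0$ for some submodule $X$ of dimension $\delta$. By Lemma~\ref{lem:indep}, every non-central automorphism displaces some $\delta>0$.

\begin{lem}\label{lem:sourour}
Suppose that $a\in\GL(V)$ displaces $\delta$ and that $\dim V\ge3\delta$. For every automorphism $\alpha$ of a module of dimension $\delta$, there is a decomposition $V=X\oplus Y$ whose pivot is isomorphic to $\alpha$ and whose Schur complement displaces $\delta$.
\end{lem}

\begin{proof}
Let $X\cap aX=0$ with $\dim X=\delta$, and regard $\alpha$ as acting on $X$. Let $v_0$ embed $X$ into a complement of $X\oplus aX$, and let $\pi$ be the projection onto $V/(aX\oplus av_0X)$. Then $\dim(\pi v_0X+\pi X)\ge\delta$. So there is $X'\le X$, isomorphic to $\ker\pi v_0$, on which $\pi$ is injective modulo $\pi v_0X$. Let $c\in\End(X)$ map $\ker\pi v_0$ onto $X'$ and vanish on a complement, and put $v:=v_0+c$. Then $\pi v$ is injective, so both sums
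\[
X\oplus aX\oplus vX,\qquad aX\oplus avX\oplus vX
\]
are direct. By the first, there is $\phi\colon V\to X$ with $\phi|_X=1$, $\phi a|_X=\alpha$ and $\phi v=0$. Put $Y:=\ker\phi$. Since $a'$ agrees with $a$ modulo $aX$, the second sum shows that $vX\cap a'vX=0$.
\end{proof}

\begin{lem}\label{lem:torus}
For every module $E\ne0$ and every $\lambda\in K^\times$ there are $A,B\in\GL(E)$ such that $BA=\lambda AB$ and $B$ is transcendental.
\end{lem}

\begin{proof}
On the vector space with basis $e_{ij}$ $(0\le i,j<n)$, define $A_ne_{ij}:=e_{i+1,j}$ and $B_ne_{ij}:=\lambda^ie_{i,j+1}$, where basis vectors out of range are zero. Then $B_nA_n=\lambda A_nB_n$. Cutting the square of side $2n$ into quadrants changes each of $A_{2n}$ and $B_{2n}$ by rank $2n$. After rescaling $e_{ij}$ by $\lambda^{nj}$ for $i\ge n$, the cut pair is the sum of four copies of $(A_n,B_n)$. Hence, in a tower of unital subalgebras $\M_{4^k}(K)\subseteq\End(E)$, suitable simultaneous conjugates of the pairs $(A_{2^k},B_{2^k})$ form a Cauchy sequence. The coranks of $A_n$ and of $f(B_n)$, for $f\neq0$, are at most $n$ and $n\deg f$, out of $n^2$. So the limit is as required.
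\end{proof}

\begin{prop}\label{prop:ore}
Let $H\in\GL(E)$ and $0\ne q\in K[t]$. There are $A,B\in\GL(E)$ such that $H=B^{-1}A^{-1}BA$ and $q(B)$ is invertible.
\end{prop}

\begin{proof}
If $H$ is central, use Lemma~\ref{lem:torus}. Otherwise $H$ displaces some $\delta>0$. Starting from $Y_0:=E$, apply Lemma~\ref{lem:sourour} with pivot $1$ to $H$ and its successive Schur complements. This gives decompositions $Y_{k-1}=X_k\oplus Y_k$ with $\dim X_k=\min\{\delta,\frac13\dim Y_{k-1}\}$, and $\dim Y_k\to0$. The triangular factors in~\eqref{eq:LDU} differ from $1$ by rank at most $\dim X_k$, so their products converge. With $W_k:=X_1\oplus\dots\oplus X_k$, we obtain $H=\ell u$, where $(\ell-1)Y_{k-1}\subseteq Y_k$ and $(u-1)W_k\subseteq W_{k-1}$.

Choose distinct monic irreducible polynomials $p_k$ not dividing $tq$, and let $D$ act on $X_k$ as $C(p_k)\otimes E_k$ for a suitable module $E_k$. Put $B:=D\ell^{-1}$ and $B':=Du$. Then $p_k(B)Y_{k-1}\subseteq Y_k$ and $p_k(B')W_k\subseteq W_{k-1}$. So the kernels of $p_k(B)$ and $p_k(B')$ have dimension at least $\dim X_k$. As the kernels for different $k$ are independent, equality holds and they fill $E$. By Lemma~\ref{lem:chains}, $B\cong D\cong B'$. Thus $q(B)$ is invertible, and $H=B^{-1}B'=B^{-1}A^{-1}BA$ for some $A$.
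\end{proof}

\section{Three conjugacy classes}\label{sec:three}

This section proves Theorem~\ref{thm:three}, which is the central case of Theorem~A. Fix $g_1,g_2,g_3\in\GL(R)$ and real numbers $\rho_i>\nu(g_i)$ with
\[
\rho:=\rho_1+\rho_2+\rho_3<1 .
\]
Fix an integer $e\ge2/(1-\rho)$, and put $N:=3e+3$.

We begin by arranging the canonical forms of the $g_i$ into finitely many numerical patterns. Say that $h\in\GL(V)$ has \emph{type} $(l_j,E_j)_j$ if $V=\bigoplus_j\bigoplus_{k<l_j}h^kX_j$ for some submodules $X_j\cong E_j$. By repeated use of Lemma~\ref{lem:chains}, a transcendental operator has every finite type with $\sum_jl_j\dim E_j=\dim V$.

\begin{lem}\label{lem:rows}
There exist finitely many non-zero modules $E_j$, integers $n_j\ge N^2/(1-\rho)$, positive integers $l_{ij}$, and monic polynomials $f_{ijk}$ $(1\le k\le s_{ij})$ with $f_{ijk}(0)\neq0$, such that the following hold for $i=1,2,3$.
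\begin{enumerate}
\item The numbers $\lambda_{ijk}:=l_{ij}+\deg f_{ij1}+\dots+\deg f_{ijk}$ $(0\le k\le s_{ij})$ satisfy $\lambda_{ijk}\ge(k+1)/\rho_i$, and the last of them equals $n_j$.
\item $g_i\cong h_i\oplus\bigoplus_{j,k}C(f_{ijk})\otimes E_j$, where $h_i$ has type $(l_{ij},E_j)_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We call the data belonging to one index $j$ a \emph{row}. Decompose $g_i$ by Proposition~\ref{prop:canonical}, and let $\mu_i$ be the probability measure on $\cP\cup\{\infty\}$ that assigns to each summand its dimension. With $\deg\infty:=\infty$, we have $\int\deg^{-1}d\mu_i=\nu(g_i)<\rho_i$. Call a triple of finitely supported probability measures $\mu_i'$ \emph{admissible} if each $\mu_i'$ is supported on atoms of $\mu_i$ and $\int\deg^{-1}d\mu_i'<\rho_i$.

Consider an admissible triple with rational masses, and let $n$ be large and sufficiently divisible. For each $i$, list $n\mu_i'(f)/\deg f$ copies of every $f$, by decreasing degree. If $\mu_i'(\infty)>0$, put one further entry, of degree $n\mu_i'(\infty)$, in front. For large $n$, the degrees in the list are non-increasing, there are at most $\rho_in$ of them, and their sum is $n$. So the first $k+1$ of them add up to at least $(k+1)/\rho_i$. Let $l_i$ be the degree of the first entry, and let the $f_{ik}$ be the other entries. With a module $E$ of dimension $\theta/n$, this row accounts for the portion $\theta\mu_i'$ of $\mu_i$. Its first entry contributes to $h_i$ either a summand $C(f)\otimes E$, which has type $(l_i,E)$, or a share of dimension $l_i\dim E$ in the type of the transcendental summand. Every admissible triple is a finite convex combination of rational ones. This proves the lemma if all $\mu_i$ have finite support.

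In general, choose atoms $a_i$ of $\mu_i$ with $1/\deg a_i<\rho_i$, and form the row, of some size $n$, belonging to the three point masses. For $b>n$, let $\tau_i$ be the restriction of $\mu_i$ to the polynomials of degree at least $b$, and let $\theta_i$ be its mass. We use Rosenbrock's theorem, which is valid over every field~\cite{Rosenbrock,Kucera}: a controllable pair with controllability indices $k_1\geq\dots\geq k_r$ can be given, by state feedback, any $r$ invariant factors whose degrees majorize $(k_1,\dots,k_r)$. For $r=\deg f\ge n$ and $k_1=\dots=k_r=n$, it shows that $C(f)^{\oplus n}$ is similar to a block companion matrix with blocks of size $r$. Hence the summand of $g_i$ belonging to $\tau_i$ has type $(n,E)$, where $\dim E=\theta_i/n$. If $\theta_i>0$, we account for it by a copy of the row just formed, with module $E$ and with the $i$-th list replaced by a single entry of degree $n$. What remains of $\mu_i$ is
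\[
\mu_i-\tau_i-\sum\nolimits_{i'\neq i}\theta_{i'}\delta_{a_i}.
\]
These three measures have finite support and equal mass. For large $b$, they form a positive multiple of an admissible triple.
\end{proof}

We now pass to the plane $\mathbb P^2_K$ with coordinates $x_1,x_2,x_3$, where indices are read modulo $3$. Let $L_i$ be the line $x_i=0$, let $v_i$ be the opposite vertex, and let $\Delta$ be the triangle $x_1x_2x_3=0$. Put $u:=(x_1x_2x_3)^e$. Choose a separable polynomial $q\in K[t]$ of degree $N$ with $q(0)\ne0$. In the affine coordinates $x=x_1/x_3$ and $y=x_2/x_3$, let $Z$ be the reduced finite scheme $q(x)=q(y)=0$. It is disjoint from $\Delta$.

All sheaves are quasi-coherent. If $\cA$ is coherent and $E$ is a module, then $R$ acts on $\cA\otimes E$, and $H^k(\cA\otimes E)=H^k(\cA)\otimes E$ is a module. The cokernel of an injective $R$-linear morphism between finite sums of such sheaves therefore also has modules as its cohomology groups. For $h\in\GL(V)$, define $\cT_i(h)$ by the exact sequence
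\[
0\longrightarrow\cO_{L_i}(-1)\otimes V\xrightarrow{\;x_{i+1}+x_{i+2}h\;}\cO_{L_i}\otimes V\longrightarrow\cT_i(h)\longrightarrow0 .
\]
The pencil is invertible at both vertices of $L_i$, so $x_{i+1}$ and $x_{i+2}$ induce isomorphisms $\cT_i(h)\to\cT_i(h)(1)$. Hence every twist of $\cT_i(h)$ has $H^1=0$ and $H^0\cong V$, and $h$ is recovered from the relation $x_{i+1}w+x_{i+2}hw=0$. We use the same notation for matrices over $K$.

\begin{lem}\label{lem:pencil}
Let $E:=\bigoplus_jE_j$. For each $i$ there is an exact sequence
\[
0\longrightarrow\cO_{L_i}(-1)\otimes E\xrightarrow{\;Q_i\;}\bigoplus\nolimits_j\cO_{L_i}(l_{ij}-1)\otimes E_j\longrightarrow\cT_i(h_i)\longrightarrow0
\]
in which $Q_i$ is invertible at both vertices of $L_i$.
\end{lem}

\begin{proof}
Let $h_i$ act on $V=\bigoplus_j\bigoplus_{k<l_{ij}}h_i^kX_j$, and let $V'$ be the sum of the terms with $k<l_{ij}-1$. The restriction of the pencil to $V'$ has cokernel $\bigoplus_j\cO_{L_i}(l_{ij}-1)\otimes E_j$, where $h_i^kX_j$ corresponds to the monomial $(-x_{i+1})^kx_{i+2}^{l_{ij}-1-k}$. The pencil induces a map $Q_i$ from $\cO_{L_i}(-1)\otimes V/V'$ to this cokernel, and $V/V'\cong E$.
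\end{proof}

The next two lemmas concern a single row, and we drop the index $j$. In the coordinates $t=-x_{i+1}/x_{i+2}$ and $z=x_i/x_{i+2}$, consider the ideal
\[
\bigoplus\nolimits_{k\ge0}z^kp_{ik}K[t]\subseteq K[t,z],\qquad p_{ik}:=\prod\nolimits_{k<k'\le s_i}f_{ik'}(t).
\]
It defines a finite subscheme supported on $L_i$ away from the vertices. Let $\cJ\subseteq\cO$ be the ideal sheaf of the union of these three subschemes. Reducing the ideal modulo $z$ times itself gives $p_{i0}K[t]\oplus\bigoplus_kK[t]/(f_{ik})$. Thus
\begin{equation}\label{eq:restriction}
\cJ(n-1)|_{L_i}\cong\cO_{L_i}(l_i-1)\oplus\bigoplus\nolimits_k\cT_i(C(f_{ik})),
\end{equation}
and the first summand maps to $\cO_{L_i}(n-1)$ by multiplication with the homogenization $p_i$ of $p_{i0}$. This form does not vanish at the vertices.

\begin{lem}\label{lem:horace}
Let $s:=s_1+s_2+s_3$. Then $s\le\rho n-3$, and there is a chain $\cJ=\cJ_0\supseteq\dots\supseteq\cJ_s$ such that $\cJ_s$ is generated by a monomial of degree $s$ and each $\cJ_r(n)/\cJ_{r+1}(n)$ has the form $\cO_{L_i}(d_r)$ with $d_r\ge2$. Moreover, $H^1(\cJ(n-2))=0$, and
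\[
u\colon H^1(\cJ(n-5-3e))\longrightarrow H^1(\cJ(n-5))
\]
is the zero map.
\end{lem}

\begin{proof}
Lemma~\ref{lem:rows}(1) gives $s_i+1\le\rho_in$. Order the pairs $(i,k)$ with $0\le k<s_i$ by increasing $(k+1)/\rho_i$. Let $m_r$ be the product of the variables $x_i$ belonging to the first $r$ pairs, and let $\cJ_r$ be the intersection of $\cJ$ with the ideal of $m_r$. Suppose that the next pair is $(i,k)$. Division by $m_r$, followed by restriction to $L_i$, maps $\cJ_r$ onto the ideal of $p_{ik}$, with kernel $\cJ_{r+1}$. Hence $d_r=n-r-\deg p_{ik}=\lambda_{ik}-r$. Counting the pairs up to $(i,k)$ gives
\[
r+1\le\rho\,(k+1)/\rho_i\le\rho\lambda_{ik},\qquad\text{whence}\qquad d_r\ge1+(r+1)(1-\rho).
\]
So $d_r\ge2$ for all $r$, and $d_r\ge4$ for $r\ge e$. It follows that $H^1(\cJ(n-2))=0$ and $H^1(\cJ_{\min\{e,s\}}(n-5))=0$. Multiplication by $u$ factors through the latter group, because $m_{\min\{e,s\}}$ divides $u$.
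\end{proof}

\begin{lem}\label{lem:points}
There are a finite field extension $K'$ of $K$ and a coherent subsheaf $\cI\subseteq\cJ\otimes K'$, with quotient of finite support disjoint from $\Delta\cup Z$, such that:
\begin{enumerate}
\item $H^0(\cI(n-5))=0$, and $u\colon H^1(\cI(n-5-3e))\to H^1(\cI(n-5))$ is zero;
\item $H^0(\cJ(n-4))\otimes K'$ maps onto the sections of $(\cJ\otimes K')/\cI$ and of $\cO_Z\otimes K'$ simultaneously.
\end{enumerate}
\end{lem}

\begin{proof}
The space $H^0(\cJ(n-4))$ contains $m_s$ times every form of degree $n':=n-4-s$, and $n'\ge N^2-1$. So it maps onto $H^0(\cO_Z)$, which has dimension $N^2$. Let $U$ be the kernel. The restriction of $H^0(\cJ(n-4))$ to the line $x_1+x_2+x_3=0$ has dimension at least $n'+1\ge N^2$, and its kernel contains a copy of $H^0(\cJ(n-5))$. Therefore $\dim_KU\ge a:=\dim_KH^0(\cJ(n-5))$.

Choose $a$ general points of the plane over $\overline K$. They avoid $\Delta\cup Z$ and impose independent conditions on both $U$ and $H^0(\cJ(n-5))$. They are defined over a finite extension $K'$. Let $\cI$ be the ideal of these points in $\cJ_{K'}$, regarded as a sheaf on $\mathbb P^2_K$. Then (2) holds, $H^0(\cI(n-5))=0$, and $H^1(\cI(n-5))$ embeds into $H^1(\cJ(n-5))\otimes K'$. Now (1) follows from Lemma~\ref{lem:horace}.
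\end{proof}

We restore the index $j$, write $E_j=K_j'\otimes E_j'$, and regard $\cI_j\otimes E_j'$ as a subsheaf of $\cJ_j\otimes E_j$. Put
\[
\cE:=\cO(1)\otimes E\;\oplus\;\bigoplus\nolimits_j\cI_j(n_j-1)\otimes E_j' .
\]

\begin{lem}\label{lem:sheaf}
There are $A,B\in\GL(E)$, with $q(-B)$ invertible, and an exact sequence
\begin{equation}\label{eq:presentation}
0\longrightarrow\cO\otimes E^2\xrightarrow{\;(\Psi,F)\;}\cE\longrightarrow\cG\longrightarrow0,\qquad\Psi=(x_1+x_3A,\;x_2+x_3B),
\end{equation}
such that $F$ vanishes along $Z$, each $x_i$ is injective on $\cG$, and $\cG|_{L_i}\cong\cT_i(g_i)$.
\end{lem}

\begin{proof}
\emph{Step 1: matching at the vertices.} For any $A,B\in\GL(E)$, put
\[
\kappa_1:=\begin{pmatrix}A^{-1}(x_2+x_3B)\\-x_3\end{pmatrix},\quad
\kappa_2:=\begin{pmatrix}x_3\\-B^{-1}(x_1+x_3A)\end{pmatrix},\quad
\kappa_3:=\begin{pmatrix}x_2\\-x_1\end{pmatrix}.
\]
After a constant automorphism of $E^2$, the sequence
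\begin{equation}\label{eq:koszul}
0\longrightarrow\cO_{L_i}(-1)\otimes E\xrightarrow{\;\kappa_i\;}\cO_{L_i}\otimes E^2\xrightarrow{\;\Psi\;}\cO_{L_i}(1)\otimes E\longrightarrow0
\end{equation}
is the Koszul sequence of $L_i$ tensored with $E$. In particular, it is exact and locally split. Evaluating at the standard basis vectors $v_i$, we find
\[
\kappa_3(v_1)=\kappa_2(v_1)B,\qquad\kappa_3(v_2)=\kappa_1(v_2)A,\qquad\kappa_1(v_3)=\kappa_2(v_3)A^{-1}B .
\]
Let $Q_{ij}$ be the $j$-th component of $Q_i$, and let $\phi_i$ have the components $p_{ij}Q_{ij}$, where $p_{ij}$ is the form $p_i$ of row $j$. Then $\phi_i$ is invertible at both vertices of $L_i$. By Proposition~\ref{prop:ore}, we can choose $A$ and $B$ with $q(-B)$ invertible and
\[
B^{-1}A^{-1}BA=\phi_3(v_1)^{-1}\phi_2(v_1)\,\phi_2(v_3)^{-1}\phi_1(v_3)\,\phi_1(v_2)^{-1}\phi_3(v_2).
\]
With $\gamma_1:=\phi_1(v_2)^{-1}\phi_3(v_2)A^{-1}$, $\gamma_2:=\phi_2(v_1)^{-1}\phi_3(v_1)B^{-1}$ and $\gamma_3:=1$, the maps $\phi_i\gamma_i$ satisfy the same three relations at the vertices as the $\kappa_i$.

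\emph{Step 2: lifting to the plane.} Fix $j$, write $\cJ$ and $n$ for $\cJ_j$ and $n_j$, and let $M:=\Hom(E,E_j)$. For a coherent sheaf $\cA$, let $\cV(\cA)$ be the cokernel of
\[
\cA(-1)\otimes M\longrightarrow\cA\otimes M^2,\qquad\sigma\longmapsto\sigma\Psi .
\]
This map is injective if $\cA$ is a subsheaf of a line bundle. By~\eqref{eq:koszul}, it is also injective if $\cA$ is a subsheaf of a sum of sheaves on the lines $L_i$. So $\cV$ preserves short exact sequences of such sheaves. For a sheaf $\cA$ on $L_i$, composition with $\kappa_i$ identifies $\cV(\cA)$ with $\cA(1)\otimes M$.

In the notation of~\eqref{eq:restriction}, the pair $(Q_{ij}\gamma_i,0)$ is thus a section of $\cV(\cJ(n-1)|_{L_i})$. By Step~1, these three sections agree at the vertices. The exact sequence
\[
0\longrightarrow\cJ|_\Delta\longrightarrow\bigoplus\nolimits_i\cJ|_{L_i}\longrightarrow\bigoplus\nolimits_i\cO_{v_i}\longrightarrow0
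\]
shows that they glue to a section of $\cV(\cJ(n-1)|_\Delta)$. By Lemma~\ref{lem:horace}, $\cV(\cJ(n-4))$ has a filtration with quotients $\cO_{L_i}(d_r-3)\otimes M$ and last term $\cV(\cO(n-4-s))$. None of these has first cohomology, since $d_r\geq2$ and $n-4-s\geq0$. So our section lifts to $\cV(\cJ(n-1))$. As $H^1(\cJ(n-2))=0$, it lifts further to some $F_j\in H^0(\cJ(n-1))\otimes M^2$, and
\begin{equation}\label{eq:boundary}
F_j|_{L_i}\,\kappa_i=(Q_{ij}\gamma_i,0)\qquad(i=1,2,3).
\end{equation}
Adding an element of $x_1x_2x_3H^0(\cJ(n-4))\otimes M^2$ does not affect~\eqref{eq:boundary}. By Lemma~\ref{lem:points}(2), we can thereby arrange that $F_j$ takes values in $\cI_j(n-1)\otimes E_j'$ and vanishes along $Z$.

\emph{Step 3: the cokernel.} Let $F:=(F_j)_j$. By~\eqref{eq:koszul}, the restriction of $(\Psi,F)$ to $L_i$ has the same kernel and cokernel as $F|_{L_i}\kappa_i$. By~\eqref{eq:restriction}, \eqref{eq:boundary} and Lemmas~\ref{lem:rows}(2) and~\ref{lem:pencil}, it is injective with cokernel $\cT_i(g_i)$. Since $x_i$ is injective on $\cE$, every local section of the kernel of $(\Psi,F)$ is divisible by all powers of $x_i$. So this kernel is zero. The snake lemma now shows that $x_i$ is injective on $\cG$.
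\end{proof}

It remains to remove the cohomology of a twist of $\cG$ by a modification along $Z$.

\begin{lem}\label{lem:acyclic}
There is a sheaf $\cH$ with an $R$-action such that $H^0(\cH)=H^1(\cH)=0$, each $x_i$ is injective on $\cH$, and $\cH|_{L_i}\cong\cT_i(g_i)$.
\end{lem}

\begin{proof}
By~\eqref{eq:presentation} and Lemma~\ref{lem:points}(1), we have $H^0(\cG(-4))=0$. Near $Z$, both $\cO\otimes E^2$ and $\cE$ are sums of line bundles tensored with modules, so their local cohomology along $Z$ is concentrated in degree $2$. Hence $H^0_Z(\cG)=0$, and $H^1_Z(\cG(-c))$ is the kernel of $(\Psi,F)$ on $H^2_Z(\cO(-c))\otimes E^2$ for every $c$. Let $S_c$ be the part of this kernel that is annihilated by the ideal of $Z$.

Write $O_Z:=K[x,y]/(q(x),q(y))$, and let $P_k$ be the space of polynomials in $x,y$ of degree at most $k$. The part of $H^2_Z(\cO(-c))$ annihilated by the ideal of $Z$ is $\Ext^2(\cO_Z,\cO(-c))$. Serre duality identifies it with $O_Z^*$, and identifies its map to $H^2(\cO(-c))=P_{c-3}^*$ with the transpose of $P_{c-3}\to O_Z$. Since $F$ vanishes along $Z$, the module $S_c$ consists of the pairs of $K$-linear maps $\alpha,\beta\colon O_Z\to E$ such that
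\begin{equation}\label{eq:relation}
\alpha(xp)+A\alpha(p)+\beta(yp)+B\beta(p)=0
\end{equation}
for all $p\in O_Z$.

\emph{Claim: the natural map $S_4\to H^1(\cG(-4))$ is surjective.} Put $c:=3e+4$ and $k:=c-3=N-2$, and consider the connecting map
\[
\partial\colon H^1(\cG(-c))\longrightarrow H^2(\cO(-c))\otimes E^2=\Hom_K(P_k,E)^2 .
\]
A pair $(\alpha,\beta)$ in its image is killed by $\Psi$, so it satisfies~\eqref{eq:relation} for $p\in P_{k-1}$. We extend it to an element of $S_c$. A $K$-linear map $\alpha$ on $O_Z$ amounts to $N$ maps $\alpha_i=\alpha(x^i\,\cdot\,)$ from $K[y]/(q)$ to $E$, for $0\le i<N$. On the space of such maps, $y+B$ is invertible, because $q(y)=0$ and $q(-B)$ is invertible. Extend the given values of $\alpha_0$ and of $\beta_0,\dots,\beta_{N-2}$ arbitrarily, and define
\[
\alpha_{i+1}:=-A\alpha_i-(y+B)\beta_i\qquad(0\le i\le N-2).
\]
By induction on $i$, this agrees with the given $\alpha$ on $P_k$. The remaining condition is~\eqref{eq:relation} for $p\in x^{N-1}K[y]$. It prescribes $(y+B)\beta_{N-1}$ and can thus be solved for $\beta_{N-1}$.

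Consequently, $H^1(\cG(-c))$ is the sum of $\ker\partial$ and the image of $S_c$. Multiplication by $u$ maps $H^1(\cG(-c))$ onto $H^1(\cG(-4))$, since no twist of $\cG|_{L_i}$ has first cohomology. It kills $\ker\partial$, which is the image of $H^1(\cE(-c))$, by Lemma~\ref{lem:points}(1). It also maps $S_c$ into $S_4$. This proves the claim.

The ring $O_Z$ is a product of simple field extensions $K_z$ of $K$, and accordingly $S_4=\bigoplus_zS_{4,z}$. Let $W$ be the kernel of $S_4\to H^1(\cG(-4))$, and order the points $z$. Using Lemma~\ref{lem:chains}, choose successively a $K_z$-invariant complement $T_z$ of $S_{4,z}\cap(W+\sum_{z'<z}T_{z'})$ in $S_{4,z}$. Then $T:=\bigoplus_zT_z$ is an $O_Z$-invariant complement of $W$, so it maps isomorphically onto $H^1(\cG(-4))$. With $\iota$ the inclusion of the complement of $Z$, we have the exact sequence
\[
0\longrightarrow\cG(-4)\longrightarrow\iota_*\iota^*\cG(-4)\longrightarrow\cH^1_Z(\cG(-4))\longrightarrow0 .
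\]
Let $\cH$ be the preimage of $T$. The cohomology sequence of $0\to\cG(-4)\to\cH\to T\to0$ gives $H^0(\cH)=H^1(\cH)=0$. The other assertions hold because each $x_i$ acts bijectively on $T$.
\end{proof}

\begin{thm}\label{thm:three}
If $g_1,g_2,g_3\in\GL(R)$ satisfy $\ind(g_1)+\ind(g_2)+\ind(g_3)>2$, then $1\in\Cl(g_1)\Cl(g_2)\Cl(g_3)$.
\end{thm}

\begin{proof}
The hypothesis allows us to choose the $\rho_i$ as above. Let $\cH$ be as in Lemma~\ref{lem:acyclic}, and put $W:=H^0(\cH(1))$. For each $i$, restriction is an isomorphism $W\to H^0(\cH(1)|_{L_i})$, and the kernel of $H^0(\cH(2))\to H^0(\cH(2)|_{L_i})$ is $x_iW$. Hence there is $a_i\in\GL(W)$ with $a_i\cong g_i$ such that, for $w,w'\in W$,
\[
x_{i+1}w+x_{i+2}w'\in x_iW\quad\Longleftrightarrow\quad w'=a_iw .
\]
Given $w\in W$, put $w':=a_3w$. Then $x_1w+x_2w'+x_3w''=0$ for some $w''\in W$. This relation implies $w''=a_1w'$ and $w=a_2w''$. So $a_2a_1a_3=1$. As $W\cong R_R$ and conjugacy classes commute as subsets, the theorem follows.
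\end{proof}

\section{The optimal constants}\label{sec:optimal}

To pass from three classes to any number, we merge two classes without losing more than an arbitrarily small amount of index. For matrices, such arguments are familiar from~\cite{RS}. The proof below uses Bruhat cells, in the spirit of~\cite{EG}.

\begin{lem}\label{lem:matrices}
Let $a,b\in\GL_n(K)$ be direct sums of $r$ and $s$ companion matrices, respectively, where $r+s>n$. Then some product $c$ of a conjugate of $a$ and a conjugate of $b$ satisfies $\rank(c-\lambda)\ge2n-r-s$ for all $\lambda\in\overline K$.
\end{lem}

\begin{proof}
For a partition $P$ of $\{1,\dots,n\}$, let $w_P$ be the permutation that cycles each block in increasing order. For a permutation $w$, let $\exc(w)$ be the number of $k$ with $w(k)>k$. We claim that there are partitions $P$ and $Q$, with the block sizes of $a$ and $b$, such that $\exc(w_Pw_Q)=2n-r-s$.

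This is clear if $r=n$ or $s=n$. Otherwise both lists of sizes contain an entry at least $2$, and one of them contains an entry $1$. Inverting the permutations and reversing the order of $\{1,\dots,n\}$ exchanges the roles of $P$ and $Q$, so we may assume that the first list contains a $1$. Delete this entry, lower an entry at least $2$ of the second list by one, and apply induction to get $P'$ and $Q'$. Choose a point $k$ in the shortened block of $Q'$. Insert a new point $k^+$ directly after $k$, into that block of $Q'$ and as a singleton of $P'$. The new product sends $k$ to $k^+$ and $k^+$ to the old image of $k$, and is otherwise unchanged. So $\exc$ grows by one, which proves the claim.

Placing the companion matrices on the blocks shows that $a$ is conjugate to $b_1w_P$ and $b$ to $w_Qb_2$, with $b_1,b_2$ upper triangular. The product is conjugate to $wb_0$, where $w:=w_Pw_Q$ and $b_0:=b_2b_1$. If $w(k)>k$, then the last non-zero entry in column $k$ of $w-\lambda b_0^{-1}$ lies in row $w(k)$. These columns are independent, so $\rank(wb_0-\lambda)\ge\exc(w)$.
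\end{proof}

\begin{lem}\label{lem:merge}
Let $a,b\in\GL(R)$ with $\ind(a)+\ind(b)\le1$. Then
\[
\sup\{\ind(c)\mid c\in\Cl(a)\Cl(b)\}\ge\ind(a)+\ind(b).
\]
\end{lem}

\begin{proof}
Let $\epsilon>0$. By~\cite[Proposition~4.6 and Lemma~4.7]{Sch1}, there are a unital subalgebra $\M_n(K)\subseteq R$ with $n\geq1/\epsilon$ and elements $a',b'\in\GL_n(K)$ within distance $\epsilon$ of conjugates of $a$ and $b$. Let $r$ and $s$ be their numbers of invariant factors. By Remark~\ref{rem:index}, $2-(r+s)/n$ is within $2\epsilon$ of $\ind(a)+\ind(b)$. A companion block of size at least $2$ can be replaced by two smaller invertible ones through a change of rank at most $2$. After at most $3\epsilon n$ such changes, we have $r+s>n$. Lemma~\ref{lem:matrices} and Remark~\ref{rem:index} now give $c\in\Cl(a)\Cl(b)$ with $\ind(c)\ge\ind(a)+\ind(b)-O(\epsilon)$.
\end{proof}

\begin{thm}\label{thm:main}
If $g,g_1,\dots,g_m\in\GL(R)$ satisfy $\ind(g)+\sum_{i=1}^m\ind(g_i)>2$, then $g\in\Cl(g_1)\cdots\Cl(g_m)$. In particular, this product is $\GL(R)$ if $\sum_i\ind(g_i)>2$, and it contains $\GL(R)\setminus K$ if $\sum_i\ind(g_i)=2$.
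\end{thm}

\begin{proof}
Adjoining $g^{-1}$ to the list, we may assume that $g=1$. Then $m\ge3$, and the case $m=3$ is Theorem~\ref{thm:three}. Let $m\ge4$, and order the $g_i$ by increasing index. By induction, it suffices to find $c\in\Cl(g_1)\Cl(g_2)$ with $\ind(c)+\sum_{i\ge3}\ind(g_i)>2$. If $\ind(g_1)+\ind(g_2)\le1$, then Lemma~\ref{lem:merge} provides one. Otherwise $\ind(g_3)+\ind(g_4)>1$, and by Theorem~\ref{thm:three} we may take any transcendental $c$. The last assertion holds because non-central elements have positive index.
\end{proof}

One borderline case is needed for the constant $7/2$ and for involutions.

\begin{lem}\label{lem:four}
Let $\dim E=\frac12$, and let $g_i\cong C(t^2+\alpha_it+\beta_i)\otimes E$ with $\beta_i\ne0$, for $i=1,\dots,4$. Then $\GL(R)=\Cl(g_1)\Cl(g_2)\Cl(g_3)\Cl(g_4)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:main}, only a central target $\lambda$ needs to be considered. Let $U\in\GL(E)$ be transcendental. Over the field $K(U)\subseteq\End(E)$, the two factors in
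\[
\begin{pmatrix}-\alpha_1&U\\-\beta_1U^{-1}&0\end{pmatrix}\begin{pmatrix}0&-\beta_2\\1&-\alpha_2\end{pmatrix}=\begin{pmatrix}U&*\\0&\beta_1\beta_2U^{-1}\end{pmatrix}
\]
are similar to $g_1$ and $g_2$, and the product is diagonalizable. So $\Cl(g_1)\Cl(g_2)$ contains $U\oplus\beta_1\beta_2U^{-1}$. Likewise, $\Cl(g_3)\Cl(g_4)$ contains $\lambda U^{-1}\oplus\beta_3\beta_4\lambda^{-1}U$. By Lemma~\ref{lem:torus}, we can choose $U$ such that $\beta_3\beta_4\lambda^{-1}U\cong\lambda(\beta_1\beta_2)^{-1}U$. Then $\lambda$ lies in the product.
\end{proof}

\begin{cor}\label{cor:seven}
Let $g_1,\dots,g_m\in\GL(R)$. If $\sum_id_R(g_i,K)>\frac72$, or if $K$ is algebraically closed and $\sum_id_R(g_i,K)>2$, then $\GL(R)=\Cl(g_1)\cdots\Cl(g_m)$.
\end{cor}

\begin{proof}
The second case follows from Theorem~\ref{thm:main} and Remark~\ref{rem:index}(2). In the first case, we may assume that $\sum_i\ind(g_i)\le2$. Whenever $\ind(g_i)<d_R(g_i,K)$, we have $\ind(g_i)\ge\frac12$, and so the difference is at most $\frac12$. There must therefore be at least four such $i$. Hence there are exactly four, each of index $\frac12$, and all other $g_i$ are central. For each of the four, $\nu(g_i)=\frac12$ is attained at a non-linear polynomial $p$, which forces $\deg p=2$ and $p(g_i)=0$. Lemmas~\ref{lem:chains} and~\ref{lem:four} finish the proof.
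\end{proof}

\begin{prop}\label{prop:sharp}
Let $0<\epsilon<\frac12$.
\begin{enumerate}
\item There are $g_1,g_2\in\GL(R)$ with $\ind(g_i)=d_R(g_i,K)$ and $\ind(g_1)+\ind(g_2)=2-\epsilon$ such that $1\notin\overline{\Cl(g_1)\Cl(g_2)}$.
\item If $K$ has characteristic $0$ and $-1$ is not a square in $K$, then there are $g_1,\dots,g_4\in\GL(R)$ with $\sum_id_R(g_i,K)=\frac72-\epsilon$ and $1\notin\overline{\Cl(g_1)\cdots\Cl(g_4)}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $g_1$ be transcendental, and let $g_2$ be the sum of a transcendental operator and the identity of a module of dimension $\epsilon$. By Remark~\ref{rem:index}(1), every element of $\Cl(g_1)\Cl(g_2)$ has distance at least $\epsilon$ from $1$.

(2) Let $g_1=g_2=g_3$ have square $-1$, so that their distance from $K$ is $1$. Let $g_4$ have the eigenvalues $2$ and $\frac12$, with eigenspaces of dimensions $\frac12+\epsilon$ and $\frac12-\epsilon$. Suppose that $1$ lies in the closure of the product. A metric ultrapower of $R$ is again a non-discrete irreducible, continuous ring~\cite[Proposition~3.13]{Sch1}. It then contains $a,b,c,g$ with $abcg=1$ and $a^2=b^2=c^2=-1$, where $g$ has the same eigenvalues and multiplicities as $g_4$.

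Put $v:=cg=ba$ and $w:=cg-gc$. Using $g+g^{-1}=\frac52$, one computes
\[
ava^{-1}=v^{-1},\qquad wc=-cw,\qquad wg=g^{-1}w,\qquad w^2=(v+v^{-1})^2+\tfrac94 .
\]
So $w^2$ commutes with $a$, $c$ and $g$. On the summand of its Fitting decomposition where it is invertible, $w$ exchanges the two eigenspaces of $g$. On each quotient $\ker w^{j}/\ker w^{j-1}$, the operators $c$ and $g$ commute, and hence $v^2=-g^2$. Thus, inside $\ker w^{2k}$, the two eigenspaces of $g$ have the same dimensions as the generalized eigenspaces of $v^2$ for $-4$ and $-\frac14$. The latter are exchanged by $a$. Letting $k\to\infty$, we see that the two eigenspaces of $g$ have equal dimension, a contradiction.
\end{proof}

\begin{remark}
The strict inequality in Theorem~A cannot be relaxed in general. In a $\mathrm{II}_1$ factor, take self-adjoint operators $a,b$ without eigenvalues and with spectra in $[1,2]$ and $[3,4]$. If an affiliated operator $x$ satisfies $xa=bx$, then $x=b^{-k}xa^k\to0$ in measure. So $1\notin\Cl(a)\Cl(b^{-1})$ in the ring of affiliated operators, although both indices equal $1$.
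\end{remark}

\section{Covering numbers and widths}\label{sec:cover}

This last section contains the proofs of Theorems~B and~C. For Theorem~B, we lower the rank of $x-1$ by one factor at a time, as in Dieudonn\'e's work on transvections~\cite{Dieudonne}, until Theorem~A applies in a corner of $R$. For $x\in\GL(V)$, put $[x]:=(x-1)V$ and $x^\circ:=x|_{[x]}$.

\begin{lem}\label{lem:peel}
Let $x\in\GL(V)$.
\begin{enumerate}
\item The conjugacy class of $x$ depends only on the isomorphism type of $x^\circ$. Moreover, $x=x_0\oplus1$, where $x_0$ acts on a submodule of dimension $\dim[x]+\dim\ker(x^\circ-1)$.
\item Let $[x]=X\oplus Y$ be a decomposition for which $x^\circ$ has an invertible pivot $\alpha$. Then there is $y\in\GL(V)$ such that $[y]=X$, $y^\circ=\alpha$, $[xy^{-1}]=Y$, and $(xy^{-1})^\circ$ is the Schur complement of $x^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $C'$ be a complement of $(x^\circ-1)[x]$ in $[x]$, and choose $C\le V$ that $x-1$ maps isomorphically onto $C'$. Then $V=[x]\oplus C\oplus V_1$ for some $V_1\le\ker(x-1)$. This describes $x$ in terms of $x^\circ$, $C'$ and $\dim V$, and $\dim C=\dim\ker(x^\circ-1)$.

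(2) Let $\phi\colon[x]\to X$ be the projection along $Y$, and put $y:=1+\phi(x-1)$. Then $y^{-1}=1-\alpha^{-1}\phi(x-1)$ and $xy^{-1}-1=(1-\phi)(x-1)y^{-1}$. All assertions follow from these formulas.
\end{proof}

\begin{thm}\label{thm:small}
Let $g_1,\dots,g_m\in\GL(R)$, $d_i:=d_R(g_i,K)$ and $d:=\max_id_i$. If $\sum_id_i>1+6d$, then $\GL(R)=\Cl(g_1)\cdots\Cl(g_m)$. For $g\in\GL(R)\setminus K$, we have $0\le\cn(g)-1/d_R(g,K)\le7$.
\end{thm}

\begin{proof}
If $d>\frac12$, then Corollary~\ref{cor:seven} applies. If $\frac16\le d\le\frac12$, then Theorem~\ref{thm:main} applies. So let $d<\frac16$. After rescaling, reordering and omitting central factors, we have $\rk(g_i-1)=d_i$ and $d_1\ge\dots\ge d_m>0$. Let $x\in\GL(R)$.

\emph{Step 1: the first two factors.} Let $\dim E=d_2$. Call maps $E\to R$ \emph{independent} if they jointly define an injection. For $i=1,2$, there is a submodule of dimension $d_2$ that meets both $[g_i]$ and $\ker(g_i-1)$ trivially, and it meets its image under $g_i^{-1}$ trivially. Since $\dim\ker(g_i-1)\ge3d_2$, it follows that for any independent $\xi,\xi',\xi''$, some conjugate of $g_i^{-1}$ sends $\xi$ to $\xi'$ and fixes $\xi''$.

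Choose an embedding $\xi\colon E\to R$. Next choose an embedding $\eta_1$ into a complement of $\xi E+x^{-1}\xi E$, and an embedding $\eta_2$ into a complement of $\xi E+x^{-1}\xi E+\eta_1E+x\eta_1E$. Let $y_1\in\Cl(g_1^{-1})$ send $\xi$ to $\eta_1$ and fix $\eta_2$. Let $y_2\in\Cl(g_2^{-1})$ send $x\eta_1$ to $\eta_2$ and fix $\xi$. For $\tilde x:=xy_1y_2$, the maps $\xi$, $\tilde x\xi=x\eta_1$ and $\tilde x^2\xi=x\eta_2$ are independent. So $\tilde x^\circ$ displaces $d_2$, as witnessed by $(\tilde x-1)\xi E$.

Replacing $x$ by $\tilde x$, it remains to prove the case $k=3$ of the following statement:
\[
\text{if $x^\circ$ displaces $d_k$ and }\sum\nolimits_{i\ge k}d_i>\dim[x]+4d,\text{ then }x\in\Cl(g_k)\cdots\Cl(g_m).
\]

\emph{Step 2: lowering the rank.} Put $s:=\dim[x]$. If $s\ge3d_k$, apply Lemma~\ref{lem:sourour} to $x^\circ$ with the pivot $g_k^\circ$. By Lemma~\ref{lem:peel}, there is $y\in\Cl(g_k)$ such that $xy^{-1}$ satisfies the hypotheses for $k+1$. The inequality ensures that we never run out of factors. So we may assume that $2d_k\le s<3d_k$.

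\emph{Step 3: the last factors.} As $x^\circ$ displaces $d_k$, its eigenspaces have dimension at most $s-d_k$. Hence $\nu(x^\circ)\le\max\{s-d_k,s/2\}<2d$. Write $x=x_0\oplus1$ as in Lemma~\ref{lem:peel}(1), with $x_0\in\GL(V_0)$. Then $2d_k\le\dim V_0\le s+2d$, and $\nu(x_0)=\nu(x^\circ)$. By the same lemma, each $g_i$ with $i\ge k$ is conjugate to $g_i'\oplus1$ for some $g_i'\in\GL(V_0)$, and $\ind(g_i')=d_i$ by Remark~\ref{rem:index}(2). Now
\[
\ind(x_0)+\sum\nolimits_{i\ge k}\ind(g_i')>(\dim V_0-2d)+(s+4d)\ge2\dim V_0 .
\]
Theorem~\ref{thm:main}, applied to the ring $\End(V_0)$, proves the statement.

The upper bound on $\cn(g)$ follows. For the lower bound, note that $\Cl(g)^m$ lies within distance $m\,d_R(g,K)$ of $K$, while transcendental elements have distance $1$ from $K$.
\end{proof}

Lemma~\ref{lem:peel} also sharpens Theorems~B and~C of~\cite{Sch1}.

\begin{prop}\label{prop:geodesic}
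The metric space $(\GL(R),d_R)$ is geodesic. For every $n\ge1$, each unit is a product of $n$ elements that generate subgroups of the closed ball of radius $1/n$ around $1$.
\end{prop}

\begin{proof}
Let $x\in\GL(R)$ and $X\le[x]$. A common complement $Y$ of $X$ and $xX$ in $[x]$ gives an invertible pivot. By Lemma~\ref{lem:peel}(2), there is a unit $y$ with $d_R(1,y)=\dim X$ and $d_R(y,x)=d_R(1,x)-\dim X$. So the complete metric space $\GL(R)$ has midpoints and is therefore geodesic~\cite[Theorem~2.4.16]{BBI}. The second assertion follows, since $[y^k]\subseteq[y]$ for all $k\in\mathbb Z$.
\end{proof}

We end with the width bounds. The second of them is the analogue of the theorem of Gustafson, Halmos and Radjavi~\cite{GHR} for matrices.

\begin{thm}\label{thm:width}
\begin{enumerate}
\item Every element of $\GL(R)$ is a commutator.
\item Every element of $\GL(R)$ is a product of four involutions. Three do not suffice if $\lambda^4\neq1$ for some $\lambda\in K^\times$.
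\item If $w$ is a non-trivial element of a free group, then every element of $\GL(R)$ is a product of two values of $w$.
\item $\PGL(R)$ is the square of a conjugacy class.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This is contained in Proposition~\ref{prop:ore}.

(2) Apply Lemma~\ref{lem:four} to the polynomial $t^2-1$. If $\lambda=abc$ with $a^2=b^2=c^2=1$, then $\lambda c=ab$ is conjugate to its inverse $\lambda^{-1}c$. Squaring gives $\lambda^4=1$.

(3) By Borel's theorem~\cite{Borel}, the word map of $w$ on $\SL_2$ is dominant. Its trace therefore takes the value $t+t^{-1}$ over $\overline{K(t)}$. So $\diag(t,t^{-1})$ is a value of $w$ in $\SL_2(F)$ for some extension $F$ of $K(t)$ of finite degree $n$. Let $\lambda\in K^\times$ and $\dim E=1/(2n)$, and use Lemma~\ref{lem:torus} to choose a transcendental $U\in\GL(E)$ with $U\cong\lambda U$. The embeddings $\M_2(F)\subseteq\M_{2n}(K(U))\subseteq R$ show that $g:=(U\oplus U^{-1})^{\oplus n}$ is a value of $w$ in $\GL(R)$. Since $\ind(g)=1$, Theorem~\ref{thm:main} shows that $\Cl(g)^2$ contains all non-central units. Since $\lambda g^{-1}\cong g$, it also contains $\lambda$.

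(4) By the argument just given, the class of the image of $g$ in $\PGL(R)$ has this property.
\end{proof}

\end{document}
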